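\documentclass[12pt]{amsart}

\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Length}{\operatorname{Length}}
\newcommand{\Energy}{\operatorname{Energy}}
\def\RR{{\mathbf R}}
\def\ZZ{{\mathbf Z}}
\def\SS{{\mathbf S}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\eqr}[1]{(\ref{#1})}

\begin{document}

\title{Width and curve shortening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Sweep out a closed Riemannian manifold by closed curves, making the
largest energy of a curve nearly as small as the homotopy class allows.
Then apply Birkhoff's curve shortening map once to every curve. We give
a short proof of the main theorem of Colding and Minicozzi's paper
\cite{CM1}, which describes the outcome; see Theorem \ref{t:main} below:

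\begin{quote}
After shortening, all the curves of nearly maximal length are
$W^{1,2}$ close to closed geodesics.
\end{quote}

\noindent
Birkhoff introduced sweepouts and the shortening map to find a closed
geodesic on the $2$-sphere; see \cite{B} and section 2 of \cite{Cr}.
Control of all the nearly maximal curves is what is needed in \cite{CM1}
to estimate how fast the width of a convex hypersurface decreases under
mean curvature flow.

The proof in \cite{CM1} bounds the distance from a curve $\gamma$ to its
shortening $\Psi(\gamma)$ by the loss of length. This takes a convexity
inequality for the energy and an estimate for reparametrizations.
Separate arguments then show that $\Psi$ is continuous and preserves
homotopy classes. The same plan is followed in chapter 5 of \cite{CM2},
in \cite{L} for Alexandrov spaces, and in \cite{Z} for free boundaries.
One can also tighten by a flow in place of $\Psi$. Lin and Wang \cite{LW}
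use the harmonic map heat flow, which requires parabolic existence and
regularity theory; cf.\ also the gradient flow on the Hilbert manifold of
loops and the Palais--Smale condition in chapter 1 of \cite{K}.

We keep Birkhoff's map and replace the estimates by two observations.
First, the theorem asks only that $\Psi(\gamma)$ be near a geodesic, and
$\Psi(\gamma)$ depends on finitely many points of $\gamma$. A compactness
argument can therefore be applied directly to $\Psi(\gamma)$, and the
distance from $\gamma$ to $\Psi(\gamma)$ never has to be bounded. Second,
every step of $\Psi$ replaces arcs by arcs of constant speed, whose energy
is explicit. Pointwise convergence and convergence of energy together give
$W^{1,2}$ convergence, so such a replacement is continuous both in the
curve and in the interval replaced. Continuity in the curve shows that
$\Psi$ is continuous, and shrinking the interval to a point gives the
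homotopy. No curvature or second fundamental form enters.

The tools themselves are old. Spaces of broken geodesics are treated in
section 16 of \cite{M}. Straightening a growing arc is the classical
homotopy for Birkhoff's process; see the appendix of \cite{K} or section 3
of \cite{PS}. Anosov \cite{A} showed that one can pass to constant speed
by a homotopy in the space of $W^{1,2}$ loops. Lemma \ref{l:rr} is the
Radon--Riesz property of Hilbert space; convergence of norms is used in
the same way, for a different reparametrizing homotopy, in lemma 3.9 of
\cite{S}. Lemma \ref{l:key} is a variant of the compactness arguments for
property (4) in \cite{CM1} and for the heat flow in section 3 of
\cite{LW}. What we add is that these tools suffice for the whole theorem,
with one lemma covering both straightening and reparametrization. We do
not recover the explicit bound on $\dist(\gamma,\Psi(\gamma))$ from
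\cite{CM1}, which is not part of the theorem. As in \cite{CM1}, the
constant $\delta$ in the theorem comes from compactness.

\section{Good sweepouts by curves}  \label{s:good}

Let $M\subset\RR^N$ be an isometrically embedded closed Riemannian
manifold, scaled so that its injectivity radius is greater than
$2\pi$.\footnote{The normalization in \cite{CM1} implies this one.}
Put $\SS^1=\RR/2\pi\ZZ$ and let $H$ be the space of $W^{1,2}$ maps
$\SS^1\to M$. The distance on $H$, written $\dist$, comes from the norm
$\|f\|^2=\int (|f|^2+|f'|^2)$, and convergence in $H$ implies uniform
convergence. The energy of a curve $c$ is $\Energy(c)=\int|c'|^2$.
As in \cite{CM1}, constant speed geodesics are called linear maps.

We use two standard facts.
\begin{itemize}
\item[(F1)] Points $p,q$ with $\dist_M(p,q)\leq 2\pi$ are joined by a
unique minimizing linear map $[0,1]\to M$, and it depends smoothly on
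$(p,q)$.
\item[(F2)] By the Cauchy--Schwarz inequality, a $W^{1,2}$ arc
$c:[a,b]\to M$ satisfies
\[
   \Length^2(c)\leq (b-a)\,\Energy(c)\, ,
\]
with equality exactly when its speed is constant. So passing to constant
speed does not raise the energy. Also, if the endpoints of $c$ are within
$2\pi$ of each other, then the minimizing linear map on $[a,b]$ is the
only arc of least energy joining them.
\end{itemize}

Fix an integer $L\geq 2$. Let $\Lambda\subset H$ consist of the constant
speed curves that can be divided into $L$ linear pieces, each of length at
most $2\pi$. These curves have speed at most $L$. Let $G\subset\Lambda$
consist of the closed geodesics of length at most $2\pi L$, point curves
included.

\subsection{Sweepouts and their width}

A sweepout is a map $\sigma:\SS^1\times[-1,1]\to M$ whose slices
$\sigma(\cdot,t)$ form a continuous path in $H$ that begins and ends at
point curves. Given a sweepout $\hat\sigma$, let $\Omega_{\hat\sigma}$ be
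its homotopy class among sweepouts. The width of this class is
\begin{equation}  \label{e:width}
   W=\inf_{\sigma\in\Omega_{\hat\sigma}}\ \max_{t}\,
   \Energy(\sigma(\cdot,t))\, .
\end{equation}

\subsection{The shortening map $\Psi$}  \label{ss:psi}

Set $x_i=i\pi/L$. The intervals $[x_{2i},x_{2i+2}]$ are called even and the
intervals $[x_{2i-1},x_{2i+1}]$ odd; each has length $2\pi/L$. Let
$X\subset H$ be the set of curves that have length at most $2\pi$ on every
even interval. Then $X$ contains $\Lambda$ and, by (F2), every curve of
energy at most $2\pi L$. Birkhoff's map $\Psi:X\to\Lambda$ is defined as
follows.

\vskip1mm\noindent
{\bf Step 1}: On each even interval, substitute for $\gamma$ the minimizing
linear map with the same endpoints. Call the result $\gamma_e$.

\vskip1mm\noindent
{\bf Step 2}: Do the same to $\gamma_e$ on each odd interval. Call the
result $\gamma_o$.

\vskip1mm\noindent
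{\bf Step 3}: Let $\Psi(\gamma)$ be the constant speed reparametrization of
$\gamma_o$ with the same value at $x_0$.

\vskip1mm
Since $\gamma_e$ has speed at most $L$, its length on each odd interval is
at most $2\pi$. Hence Step 2 is defined and $\Psi(\gamma)\in\Lambda$. On
$\Lambda$, this is exactly the map used in \cite{CM1}. Note that
$\gamma_e\in X$ and $\Psi(\gamma_e)=\Psi(\gamma)$.

We need three properties, whose proofs are deferred to Section
\ref{s:props}.
\begin{itemize}
\item[(1)] $\Energy(\Psi(\gamma))\leq\Energy(\gamma_e)\leq\Energy(\gamma)$.
If all three are equal, then $\Psi(\gamma)\in G$.
\item[(2)] The set $K=\{\gamma_e \,|\, \gamma\in X\}$ is compact in $H$.
\item[(3)] $\Psi$ is continuous, and there is a homotopy
$X\times[0,1]\to H$ from the inclusion to $\Psi$ that fixes every point
curve.
\end{itemize}

Together they show that a curve which loses little energy is sent close to
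a geodesic.

\begin{Lem}  \label{l:key}
For each $\epsilon>0$ there is $\delta>0$ such that every $\gamma\in X$ with
\begin{equation}  \label{e:drop}
   \Energy(\gamma)-\Energy(\Psi(\gamma))<2\delta
\end{equation}
satisfies $\dist(\Psi(\gamma),G)<\epsilon$.
\end{Lem}

\begin{proof}
By (2) and (3), the set
$K_\epsilon=\{\eta\in K \,|\, \dist(\Psi(\eta),G)\geq\epsilon\}$ is compact
and the function $\Energy(\eta)-\Energy(\Psi(\eta))$ is continuous on it.
By (1), this function is positive on $K_\epsilon$, so it is at least
$2\delta$ there for some $\delta>0$. If $\gamma$ satisfies \eqr{e:drop},
then so does $\gamma_e$, which has no more energy and the same image under
$\Psi$. Thus $\gamma_e\notin K_\epsilon$, which is the claim.
\end{proof}

\subsection{Tightening the sweepouts}

Let $\sigma^j\in\Omega_{\hat\sigma}$, $j\geq 1$, be any sweepouts with
slices in $X$ and
\begin{equation}  \label{e:min}
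   \max_t\,\Energy(\sigma^j(\cdot,t))<W+\frac1j\, .
\end{equation}
Such sequences exist as soon as $2\pi L\geq W+1$, since \eqr{e:min} then
forces the slices to lie in $X$.\footnote{In \cite{CM1} the slices are
first brought into $\Lambda\subset X$ by straightening them on a fine
partition and reparametrizing. This is allowed here, though not needed.
It does not raise the energy, by (F2), and it preserves the homotopy class,
by the proof of (3).}
The tightened sweepouts are
\[
   \gamma^j(\cdot,t)=\Psi(\sigma^j(\cdot,t))\, .
\]

\subsection{Nearly maximal slices are nearly geodesics}

We can now prove the main theorem of \cite{CM1}.

\begin{Thm}  \label{t:main}
Each $\gamma^j$ belongs to $\Omega_{\hat\sigma}$, and its slices lie in
$\Lambda$ and have energy less than $W+1/j$. For each $\epsilon>0$ there is
$\delta>0$, depending only on $\epsilon$, $L$ and $M\subset\RR^N$, with the
following property. Whenever $j>1/\delta$ and
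\begin{equation}  \label{e:big}
   \Length^2(\gamma^j(\cdot,t_0))=2\pi\,\Energy(\gamma^j(\cdot,t_0))
   >2\pi\,(W-\delta)\, ,
\end{equation}
we have $\dist(\gamma^j(\cdot,t_0),G)<\epsilon$.
\end{Thm}

\begin{proof}
Applying the homotopy in (3) to each slice deforms $\sigma^j$ to $\gamma^j$
through sweepouts. The slices of $\gamma^j$ lie in $\Psi(X)\subset\Lambda$,
and the energy bound follows from (1) and \eqr{e:min}.

Take $\delta$ from Lemma \ref{l:key}. The curve $\sigma^j(\cdot,t_0)$ has
energy less than $W+\delta$ by \eqr{e:min}, and its image under $\Psi$ has
energy more than $W-\delta$ by \eqr{e:big}. So \eqr{e:drop} holds and the
lemma applies.
\end{proof}

When $W>0$, the nearby geodesic can be taken to be non-constant, and hence
immersed. Indeed, we may decrease $\epsilon$ and $\delta$ so that
$\epsilon^2\leq W/2$ and $\delta\leq W/2$. A slice satisfying \eqr{e:big}
then has energy more than $\epsilon^2$, so its distance from every point
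curve exceeds $\epsilon$.

\subsection{Other parameter spaces}

The interval $[-1,1]$ may be replaced by any compact space $\cP$, with the
slices over a given, possibly empty, subset $\partial\cP$ required to be
point curves. Since $\Psi$ and the homotopy in (3) act on one slice at a
time, Theorem \ref{t:main} and its proof are unchanged. This includes the
case of a closed ball, which is the one applied to mean curvature flow in
\cite{CM1}.

\section{Proofs of Properties (1), (2) and (3)}  \label{s:props}

\begin{proof}[Proof of (1)]
By (F2), none of the three steps raises the energy. If no energy is lost,
then the uniqueness in (F2) gives $\gamma=\gamma_e=\gamma_o$. This curve is
linear on all the even and all the odd intervals, whose interiors cover
$\SS^1$. It is therefore a closed geodesic, of speed at most $L$, and
Step 3 does not change it.
\end{proof}

\begin{proof}[Proof of (2)]
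The $L$-tuples of points of $M$ in which cyclically consecutive points are
within $2\pi$ of each other form a compact set. Joining consecutive points
by minimizing linear maps on the even intervals maps this set onto $K$.
By (F1), this map is continuous into $C^1$ on each even interval, and hence
into $H$.
\end{proof}

For (3), we use the following test for convergence in $H$.

\begin{Lem}  \label{l:rr}
Let $u_k,u\in H$. If $u_k\to u$ almost everywhere and
$\Energy(u_k)\to\Energy(u)$, then $u_k\to u$ in $H$.
\end{Lem}

\begin{proof}
Since $M$ is bounded, $u_k\to u$ in $L^2$, and so $\|u_k\|\to\|u\|$. Being
bounded in $W^{1,2}(\SS^1,\RR^N)$ and convergent in $L^2$, the sequence
converges weakly to $u$ in $W^{1,2}$. Hence
$\|u_k-u\|^2=\|u_k\|^2-2\langle u_k,u\rangle+\|u\|^2\to0$.
\end{proof}

The map $\Psi$ is built from two kinds of moves. Fix $a\in\RR$. Given
$\gamma\in H$ and $b\in[a,a+2\pi]$, a move on $[a,b]$ produces a closed
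curve $u\in H$ that equals $\gamma$ on $[b,a+2\pi]$ and is given on $[a,b]$
by one of the following rules.
\begin{itemize}
\item[(S)] Straightening: $u$ is the minimizing linear map from $\gamma(a)$
to $\gamma(b)$. This is defined when $\dist_M(\gamma(a),\gamma(b))\leq2\pi$.
\item[(R)] Reparametrizing: $u$ traverses $\gamma|_{[a,b]}$ at constant
speed. That is, $u(x)=\gamma(y)$, where $y\in[a,b]$ solves
\begin{equation}  \label{e:y}
   (b-a)\int_a^y|\gamma'|=(x-a)\int_a^b|\gamma'|\, .
\end{equation}
Any solution may be used, as $\gamma$ is constant between two solutions.
\end{itemize}
When $b=a$, both moves leave $\gamma$ unchanged. The new arc has constant
speed, and its length $\ell$ is $\dist_M(\gamma(a),\gamma(b))$ for (S) and
$\int_a^b|\gamma'|$ for (R). Thus (F2) gives
\begin{equation}  \label{e:en}
   \Energy(u)=\frac{\ell^2}{b-a}+\int_b^{a+2\pi}|\gamma'|^2
   \qquad\text{and}\qquad
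   \frac{\ell^2}{b-a}\leq\int_a^b|\gamma'|^2\, ,
\end{equation}
where the fraction is read as $0$ when $b=a$.

\begin{Lem}  \label{l:move}
For either move, the map $(\gamma,b)\mapsto u\in H$ is continuous on its
domain.
\end{Lem}

\begin{proof}
Let $(\gamma_k,b_k)\to(\gamma,b)$ within the domain, and let $u_k$ and
$\ell_k$ correspond to $(\gamma_k,b_k)$. Then $\gamma_k\to\gamma$ uniformly
and $|\gamma_k'|^p\to|\gamma'|^p$ in $L^1$ for $p=1,2$. So, whenever
$y_k\to y$,
\begin{equation}  \label{e:lim}
   \gamma_k(y_k)\to\gamma(y)
   \qquad\text{and}\qquad
   \int_a^{y_k}|\gamma_k'|^p\to\int_a^y|\gamma'|^p \quad (p=1,2)\, .
\end{equation}
We check the two hypotheses of Lemma \ref{l:rr}.

By \eqr{e:lim}, $\ell_k\to\ell$ and both integrals in \eqr{e:en} converge.
If $b>a$, the fraction $\ell_k^2/(b_k-a)$ converges to $\ell^2/(b-a)$. If
$b=a$, it tends to $0$ by the inequality in \eqr{e:en}. In both cases
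$\Energy(u_k)\to\Energy(u)$.

Next, fix $x\in[a,a+2\pi]$ with $x\neq b$. If $x>b$, then for large $k$ we
have $u_k(x)=\gamma_k(x)$, which tends to $\gamma(x)=u(x)$. Suppose that
$x<b$, so that $x<b_k$ for large $k$. For (S), $u_k(x)$ lies the fraction
$(x-a)/(b_k-a)$ of the way from $\gamma_k(a)$ to $\gamma_k(b_k)$, and so
tends to $u(x)$ by (F1). For (R), write $u_k(x)=\gamma_k(y_k)$, where $y_k$
solves \eqr{e:y} for $(\gamma_k,b_k)$. Every subsequence has a further
subsequence along which $y_k$ tends to some $y\in[a,b]$. By \eqr{e:lim},
$y$ solves \eqr{e:y} for $(\gamma,b)$, and $u_k(x)\to\gamma(y)=u(x)$ along
this subsequence. Hence the whole sequence $u_k(x)$ tends to $u(x)$.
\end{proof}

\begin{proof}[Proof of (3)]
The map $\Psi$ is a composition of $2L+1$ moves: (S) on each even interval,
then (S) on each odd interval, and finally (R) on $[0,2\pi]$. Carry these
out one after another, in each case letting $b$ run from the left endpoint
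$a$ of the interval to its right endpoint. The straightening moves are
defined for all these $b$, because each acts on part of an even arc of
$\gamma$ or of an odd arc of $\gamma_e$, and these arcs have length at most
$2\pi$. By Lemma \ref{l:move}, we obtain a continuous map
$X\times[0,1]\to H$ that starts at the inclusion and ends at $\Psi$. In
particular, $\Psi$ is continuous. No move changes a point curve.
\end{proof}

\end{document}
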